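\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.8cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\dn}{d_\nabla}
\newcommand{\p}{\partial}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Commuting flows in general position]{Commuting flows in general position and F-manifolds with compatible connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

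\begin{abstract}
An $n$-component system of hydrodynamic type on a regular F-manifold is known to define a compatible connection if it belongs to a family of $n$ independent commuting flows. We show that neither regularity nor $n$ flows are needed. Any family of commuting flows with a joint cyclic vector field determines a unique torsionless connection. Under a pointwise condition of general position this connection is compatible and the Haantjes torsions vanish. The condition holds for $n$ independent flows on an arbitrary F-manifold. For a $\gl$-regular system it says that no three points of the joint spectrum are collinear, so that one generic symmetry forces integrability, and we show that it is then sharp. In the analytic setting every compatible connection comes from a hierarchy, which is solved by the generalised hodograph method. In the smooth setting this converse is false. Hierarchies come from F-manifolds near generic points if $n\le4$, but not in general if $n\ge5$. We also prove the three conjectures of Lorenzoni, Perletti and van Gemst on the structures defined by the equation $d\cdot d_La_0=0$.
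\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Tsarev's theory \cite{Ts} of integrable systems of hydrodynamic type,
\begin{equation}\label{sys}
u_t=A(u)\,u_x,\qquad u=(u^1,\dots,u^n),
\end{equation}
has recently been extended to systems without Riemann invariants. The extension follows \cite{LPR}: one writes $A=X\circ$, where $\circ$ is the product of an F-manifold with unit $e$, and encodes integrability in a torsionless connection whose curvature satisfies
\begin{equation}\label{3rc}
R(Y,Z)(X\circ W)+R(Z,X)(Y\circ W)+R(X,Y)(Z\circ W)=0
\end{equation}
for all vector fields $X,Y,Z,W$. The main theorem of Lorenzoni, Perletti and van Gemst \cite{LPG1} produces such a connection under three hypotheses. The F-manifold is regular, there are $n$ independent vector fields with commuting flows, and one of them acts by a $\gl$-regular operator (one Jordan block for each eigenvalue). Later work has gone in two directions.
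\begin{itemize}
\item The hodograph method and the Hamiltonian formalism were developed in \cite{LPG2,LPG3}. Arsie and Lorenzoni \cite{AL1} extended the theory to any F-manifold on which $X\circ$ is $\gl$-regular.
\item Bolsinov, Konyaev and Matveev \cite{BKM1} conjectured that $n$ independent commuting flows with a $\gl$-regular linear combination have vanishing Haantjes torsion, and proved this in the diagonalisable case. The conjecture was proved in \cite{AL2}. By the normal form of \cite{BKM2}, such flows come from an F-manifold near generic points.
\end{itemize}
All these results concern $\gl$-regular operators, and those that start from commuting flows use $n$ of them. Removing $\gl$-regularity is Problem 61 of \cite{BKM4}.

In the first part of the paper we consider commuting flows $u_{t_a}=K_au_x$, $a=1,\dots,r$, with $r$ arbitrary. We assume that the algebra $\cA$ generated by the $K_a$ has a cyclic vector field $e$. No F-manifold is given, and no element of $\cA$ has to be $\gl$-regular. We show that there is a unique torsionless connection with
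\[
\nabla e=0,\qquad \dn K_1=\dots=\dn K_r=0.
\]
We say that the flows are \emph{in general position} if the tensors $I\wedge K_a\wedge K_b$ generate an ideal of $\cA\otimes\cA\otimes\cA$ containing all skew-symmetric tensors. Our main result, Theorem \ref{main}, is that $\nabla$ is then compatible with the product defined by $\cA$ and $e$. In particular \eqref{3rc} holds, and all Haantjes torsions in $\cA$ vanish. Two cases stand out.
\begin{itemize}
\item A frame of vector fields with commuting flows defines a compatible connection on \emph{any} F-manifold (Corollary \ref{frame}).
\item If $A$ is $\gl$-regular, \emph{one} symmetry $g(A)$ is enough, provided the second divided differences of $g$ on the spectrum of $A$ do not vanish (Corollary \ref{two}). This proviso is sharp (Proposition \ref{sharp}).
\end{itemize}
For distinct eigenvalues, the mechanism by which a commuting flow restricts a system is classical; see \cite{Ts} and \cite[Section 2]{Fe}. Here it is made to work for arbitrary commutative algebras. The connection for $r=1$ is that of \cite{LPG1,AL1,AL2}. In the analytic setting we also prove the converse and the completeness of the hodograph method (Theorem \ref{converse}), by the Cauchy--Kowalevski scheme used in \cite{AL1} for the $\gl$-regular case. This answers the problem of \cite{BKM4} for systems that belong to a family in general position.

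In the second part we ask whether hierarchies and F-manifolds with compatible connection correspond to each other without any restriction. They do not, for two reasons. A smooth compatible connection need not come from a hierarchy (Theorem \ref{smooth}). Moreover, for $n\ge5$, and only then, there are hierarchies that do not come from an F-manifold on any open set (Theorem \ref{threshold}). This is why Theorem \ref{main} is stated for general products.

The paper is organised as follows. Sections 1 and 2 fix the notation and extend the notion of compatible connection. Section 3 contains the main theorem and its converse, and Section 4 the two obstructions just described. In Section 5 we prove the three conjectures that close \cite{LPG1}. Section 6 lists what remains open.

\section{Commuting systems of hydrodynamic type}
Unless stated otherwise, $M$ is a smooth, real analytic or complex manifold of dimension $n$, and $\K$ is $\R$ or $\mathbb C$ accordingly. An \emph{operator} is a $(1,1)$-tensor field, and its \emph{flow} is the system \eqref{sys}. For a torsionless connection $\nabla$ with curvature $R$ we have $\dn I=0$ and
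\begin{align}
\dn A(Y,Z)&=(\nabla_YA)Z-(\nabla_ZA)Y,\notag\\
\dn^2A(X,Y,Z)&=R(Y,Z)AX+R(Z,X)AY+R(X,Y)AZ.\label{d2}
\end{align}
For operators with $AB=BA$ put
\[
\langle A,B\rangle(Y,Z)=[AY,BZ]-A[Y,BZ]-B[AY,Z]+AB[Y,Z].
\]
The Nijenhuis torsion of $A$ is $N_A=\langle A,A\rangle$, and its Haantjes torsion is
\[
H_A(Y,Z)=N_A(AY,AZ)-AN_A(AY,Z)-AN_A(Y,AZ)+A^2N_A(Y,Z).
\]
The criterion in the next lemma is known \cite{LPG1,AL2}.

\begin{lemma}\label{crit}
Let $\nabla$ be torsionless. If $AB=BA$, then
\begin{equation}\label{bracket}
\langle A,B\rangle(Y,Z)=\dn B(AY,Z)+\dn A(Y,BZ)-\dn(AB)(Y,Z).
\end{equation}
The flows of $A$ and $B$ commute if and only if $AB=BA$ and
\begin{equation}\label{comm}
\dn B(AY,Z)-\dn B(Y,AZ)=\dn A(BY,Z)-\dn A(Y,BZ).
\end{equation}
\end{lemma}
\begin{proof}
Both sides of \eqref{bracket} expand to
\begin{equation}\label{expand}
(\nabla_{AY}B)Z-(\nabla_{BZ}A)Y-A(\nabla_YB)Z+B(\nabla_ZA)Y;
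\end{equation}
on the right one writes $\nabla_Z(AB)=\nabla_Z(BA)$. In coordinates, the commutator of the flows is $(BA-AB)u_{xx}$ plus \eqref{expand}, taken for the trivial connection and $Y=Z=u_x$. So the flows commute if and only if $AB=BA$ and $\langle A,B\rangle(Z,Z)=0$ for all $Z$. By \eqref{bracket}, the polarisation of the last condition is \eqref{comm}.
\end{proof}

\section{F-manifolds with compatible connection}
\subsection{Compatible connections}
By a \emph{product} we mean a commutative associative product $\circ$ on $TM$ with a unit $e$. We put
\[
D=\cL_e(\circ).
\]
The product defines an \emph{F-manifold} if it satisfies the Hertling--Manin condition \cite{HM}
\[
\cL_{X\circ Y}(\circ)=X\circ\cL_Y(\circ)+Y\circ\cL_X(\circ).
\]
Taking $X=Y=e$ shows that $D=0$ in this case.

\begin{definition}\label{defcomp}
A torsionless connection with $\nabla e=0$ is \emph{compatible} with the product if it satisfies \eqref{3rc} and
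\begin{equation}\label{C1}
(\nabla_Y\circ)(X,Z)-(\nabla_Z\circ)(X,Y)=Y\circ D(X,Z)-Z\circ D(X,Y).
\end{equation}
\end{definition}

If $D=0$, then \eqref{C1} says that $\nabla\circ$ is symmetric, which implies the Hertling--Manin condition \cite[Theorem 2.14]{He}. So for $D=0$ the definition is exactly that of an \emph{F-manifold with compatible connection and flat unit} in \cite{LPR,LPG1}.

\begin{lemma}\label{equiv}
Let $\nabla$ be torsionless with $\nabla e=0$. For a vector field $X$ put $\omega=\dn(X\circ)$. Then
\begin{equation}\label{omegae}
\omega(e,Z)=D(X,Z)+Z\circ\nabla_eX-\nabla_ZX.
\end{equation}
Condition \eqref{C1} holds for $X$ if and only if
\begin{equation}\label{C1b}
\omega(Y,Z)=Y\circ\omega(e,Z)-Z\circ\omega(e,Y).
\end{equation}
If \eqref{C1} holds for all $X$, then for any operators $A,B$ of multiplication by vector fields, $\Phi=\langle A,B\rangle$ satisfies
\begin{equation}\label{star}
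\Phi(Y,Z)=Y\circ\Phi(e,Z)+Z\circ\Phi(Y,e)-Y\circ Z\circ\Phi(e,e),
\end{equation}
and $H_A=0$.
\end{lemma}
\begin{proof}
We have
\[
\omega(Y,Z)=(\nabla_Y\circ)(X,Z)-(\nabla_Z\circ)(X,Y)+Z\circ\nabla_YX-Y\circ\nabla_ZX.
\]
Since $\nabla e=0$, we have $(\nabla_Z\circ)(X,e)=0$ and $\nabla_e=\cL_e$. This gives \eqref{omegae}, and substituting it in \eqref{C1b} gives \eqref{C1}.

Consider the tensors $Y\circ\phi(Z)+Z\circ\psi(Y)$ with $\phi,\psi$ linear. This class is preserved when $Y$ or $Z$ is multiplied by a fixed vector. By \eqref{bracket} and \eqref{C1b} it therefore contains $\langle A,B\rangle$. Each of the two summands satisfies \eqref{star}, and each gives zero when substituted for $N_A$ in the formula for $H_A$.
\end{proof}

\subsection{Cyclic families}
Let $K_1,\dots,K_r$ be pairwise commuting operators, and let $\cA_p$ be the unital algebra that they generate at the point $p$. A vector field $e$ is \emph{cyclic} if $\cA_pe=T_pM$ for all $p$.

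An operator that commutes with the $K_a$ and kills $e$ is zero. Hence $B\mapsto Be$ is an isomorphism $\cA_p\to T_pM$, and $\cA_p$ is its own centraliser. Locally there are monomials $f_1,\dots,f_n$ such that the $f_j(K)e$ form a frame, so $\cA$ is a vector bundle. The formula
\[
(Be)\circ Z=BZ,\qquad B\in\cA,
\]
defines a product with unit $e$, for which $K_a=(K_ae)\circ$. If $K_a=X_a\circ$ for a given product, and the $X_a$ generate the tangent algebras, then the unit is cyclic and we recover the given product.

\section{Compatible connections from commuting flows}
In this section $K_1,\dots,K_r$ have pairwise commuting flows and $e$ is a cyclic vector field.

\subsection{The natural connection}
\begin{proposition}\label{conn}
There is a unique torsionless connection such that $\nabla e=0$ and $\dn K_a=0$ for all $a$.
\end{proposition}
\begin{proof}
Work in coordinates in which $e$ is constant. Let $\nabla^0$ be the trivial connection and put $\omega_a=d_{\nabla^0}K_a$. The connection $\nabla^0+S$ has the required properties if and only if $S$ is symmetric, $S(e,\cdot)=0$ and
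\begin{equation}\label{Seq}
S(K_aY,Z)-S(Y,K_aZ)=\omega_a(Y,Z).
\end{equation}
The difference $S'$ of two solutions satisfies $S'(f(K)e,Z)=S'(e,f(K)Z)=0$ for every polynomial $f$. This proves uniqueness, so it suffices to construct $S$ locally.

Fix a point $p$ and variables $\xi=(\xi_1,\dots,\xi_r)$, $\eta=(\eta_1,\dots,\eta_r)$. Regard $\omega_a$ as the linear map $\K[\xi,\eta]\to T_pM$ that sends $f(\xi)g(\eta)$ to $\omega_a(f(K)e,g(K)e)$. With $\delta_a=\xi_a-\eta_a$, condition \eqref{comm} becomes
\begin{equation}\label{cocycle}
\omega_b(\delta_aF)=\omega_a(\delta_bF),\qquad F\in\K[\xi,\eta].
\end{equation}
Write $F(\xi,\eta)=F(\eta,\eta)+\sum_a\delta_aF_a$ and define
\[
S(F)=\sum_a\omega_a(F_a).
\]
The $\delta_a$ form a regular sequence, so two choices of $(F_a)$ differ by $\sum_b\delta_bG_{ab}$ with $G_{ab}=-G_{ba}$. By \eqref{cocycle}, $S$ is well defined. Clearly $S(h(\eta))=0$ and $S(\delta_aF)=\omega_a(F)$.

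Let $F^\sigma(\xi,\eta)=F(\eta,\xi)$. Then $F^\sigma=F(\xi,\xi)-\sum_a\delta_aF_a^\sigma$. Since $\omega_a$ is skew-symmetric,
\[
S(F^\sigma)=S(F(\xi,\xi))+S(F).
\]
For $F=h(\xi)$ this gives $2S(h(\xi))=0$. Hence $S(F^\sigma)=S(F)$ for all $F$.

If $g(K)=0$ at $p$ and $F=f(\xi)g(\eta)$, we can take every $F_a$ divisible by $g(\eta)$, so $S(F)=0$. By symmetry the same holds if $f(K)=0$. Thus $S$ descends to a symmetric bilinear map on $T_pM$ that satisfies $S(e,\cdot)=0$ and \eqref{Seq}. Finally, $S(f(K)e,g(K)e)$ is a fixed polynomial in the components of $K_a$, $\omega_a$ and $e$, so $S$ is as regular as the data.
\end{proof}

We call $\nabla$ the \emph{natural connection} of the family.

\begin{corollary}\label{sym}
The flow of an operator $B$ commutes with those of $K_1,\dots,K_r$ if and only if $B$ is a section of $\cA$ and $\dn B=0$. Any two such flows commute.
\end{corollary}
\begin{proof}
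If the flow of $B$ commutes with the family, then $B$ lies in the centraliser $\cA$. By uniqueness, the natural connection of $(K_1,\dots,K_r,B)$ is $\nabla$. The rest follows from Lemma \ref{crit}.
\end{proof}

\subsection{General position}
For $B\in\cA_p$ let $B^{(1)}=B\otimes I\otimes I$, $B^{(2)}=I\otimes B\otimes I$ and $B^{(3)}=I\otimes I\otimes B$. These are elements of the commutative algebra $\cA_p^{\otimes3}$. Put
\[
B_1\wedge B_2\wedge B_3=\det\big(B_i^{(j)}\big)_{i,j=1}^3,\qquad \Delta_{ab}=I\wedge K_a\wedge K_b.
\]
The determinants span the skew-symmetric tensors. Expanding a $4\times4$ determinant with a repeated column gives
\begin{multline}\label{laplace}
B^{(1)}(B_1\wedge B_2\wedge B_3)=B_1^{(1)}(B\wedge B_2\wedge B_3)\\-B_2^{(1)}(B\wedge B_1\wedge B_3)+B_3^{(1)}(B\wedge B_1\wedge B_2).
\end{multline}

\begin{definition}
The family is \emph{in general position} at $p$ if the ideal of $\cA_p^{\otimes3}$ generated by the $\Delta_{ab}$ contains all skew-symmetric tensors.
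\end{definition}

This condition involves only the matrices $K_a(p)$. For a polynomial $g$ and a monic cubic $q$, let $\tau_q(g)$ be the coefficient of $z^2$ in the remainder of $g$ modulo $q$. It equals the second divided difference $g[\lambda,\mu,\nu]$ at the roots of $q$. For distinct roots, it vanishes exactly when the three points $(\lambda,g(\lambda))$, $(\mu,g(\mu))$, $(\nu,g(\nu))$ are collinear.

\begin{lemma}\label{gp}
\textup{(i)} If $I,K_1,\dots,K_r$ span $\cA_p$, the family is in general position at $p$.

\textup{(ii)} Let $K_1=A$ be $\gl$-regular at $p$, with characteristic polynomial $P$, and let $K_a=g_a(A)$ at $p$. The family is in general position at $p$ if and only if, for every monic cubic divisor $q\in\mathbb C[z]$ of $P$, some $\tau_q(g_a)$ is non-zero.
\end{lemma}
\begin{proof}
(i) The skew-symmetric tensors are spanned by the $\Delta_{ab}$ and the $K_a\wedge K_b\wedge K_c$. The latter lie in the ideal by \eqref{laplace} with $B=I$.

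(ii) We may complexify. Then
\[
\cA_p^{\otimes3}=\mathbb C[z_1,z_2,z_3]/(P(z_1),P(z_2),P(z_3))
\]
is a product of local rings indexed by the triples $(\lambda,\mu,\nu)$ of roots of $P$. Every skew-symmetric tensor is a multiple of the Vandermonde determinant $V=I\wedge A\wedge A^2$, and $\Delta_{1a}=g_a[z_1,z_2,z_3]\,V$.

Put $q=(z-\lambda)(z-\mu)(z-\nu)$. If $q$ divides $P$ and $\tau_q(g_a)\ne0$, then $g_a[z_1,z_2,z_3]$ is a unit of the local ring, so $V$ lies in the ideal there. If $q$ does not divide $P$, then $V=0$ in the local ring. Indeed, either a simple root is repeated, and two columns of $V$ coincide, or a double root is taken three times, and $V$ lies in the third exterior power of a plane. This proves sufficiency.

If $q$ divides $P$ and all $\tau_q(g_a)$ vanish, the projection to $(\mathbb C[z]/(q))^{\otimes3}$ kills all $\Delta_{ab}$ but not $V$.
\end{proof}

\begin{example}
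The family $(K_1,K_2)$ generating $\K[K_1,K_2]/(K_1^2,K_2^2)$ is in general position, although it is not covered by the lemma. Indeed, multiplying $\Delta_{12}$ by $B^{(1)}+B^{(2)}+B^{(3)}$ for $B=I,K_1,K_2,K_1K_2$ gives a basis of the skew-symmetric tensors.
\end{example}

\subsection{The general case}
\begin{proposition}\label{propC1}
The natural connection satisfies \eqref{C1} at every point where the family is in general position.
\end{proposition}
\begin{proof}
The bilinear maps $\Phi:T_pM\times T_pM\to T_pM$ form a module over $\cA_p^{\otimes3}$, with
\[
B^{(1)}\Phi=\Phi(B\,\cdot,\cdot),\qquad B^{(2)}\Phi=\Phi(\cdot,B\,\cdot),\qquad B^{(3)}\Phi=B\,\Phi(\cdot,\cdot).
\]
For a section $B$ of $\cA$ put
\[
\alpha_B=B^{(1)}-B^{(3)},\qquad\beta_B=B^{(2)}-B^{(3)},\qquad\Gamma_B(Y,Z)=(\nabla_YB)Z.
\]
We write the index $a$ for $K_a$, and $\Phi^\sigma(Y,Z)=\Phi(Z,Y)$. Note that $I\wedge B\wedge C=\alpha_B\beta_C-\beta_B\alpha_C$.

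Differentiating $BK_a=K_aB$ gives $\beta_a\Gamma_B=\beta_B\Gamma_a$. Since $\dn K_a=0$, the tensor $\Gamma_a$ is symmetric. Exchanging the arguments, we obtain
\begin{equation}\label{rel}
\beta_a\Gamma_B=\beta_B\Gamma_a,\qquad \alpha_a\Gamma_B^\sigma=\alpha_B\Gamma_a.
\end{equation}
In particular $\beta_a\Gamma_b=\beta_b\Gamma_a$ and $\alpha_a\Gamma_b=\alpha_b\Gamma_a$. Therefore
\[
\Delta_{ab}\Gamma_c=\alpha_a\beta_b\Gamma_c-\alpha_b\beta_a\Gamma_c=\beta_c(\alpha_a\Gamma_b-\alpha_b\Gamma_a)=0.
\]
By general position, every skew-symmetric tensor kills every $\Gamma_c$.

Now let $\omega=\dn B=\Gamma_B-\Gamma_B^\sigma$. By \eqref{rel},
\begin{align*}
\alpha_c\beta_d\,\omega&=\alpha_c\beta_B\Gamma_d-\beta_d\alpha_B\Gamma_c\\
&=(\alpha_d\beta_B-\beta_d\alpha_B)\Gamma_c=(I\wedge K_d\wedge B)\,\Gamma_c=0.
\end{align*}
The $K_a$ generate $\cA_p$. So for every $C\in\cA_p$, the element $\alpha_C$ lies in the ideal generated by the $\alpha_c$, and similarly for $\beta_C$. Hence $\alpha_C\beta_{C'}\omega=0$ for all $C,C'\in\cA_p$. For $C=Y\circ$ and $C'=Z\circ$, the value of this identity at $(e,e)$ is \eqref{C1b}. Lemma \ref{equiv} concludes the proof.
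\end{proof}

\begin{proposition}\label{propC2}
The natural connection satisfies \eqref{3rc} at every point where the family is in general position.
\end{proposition}
\begin{proof}
Identify $T_pM$ with $\cA_p$ and define $U(X\otimes Y\otimes Z)=R(Y,Z)X$. By \eqref{d2},
\[
U\big(B^{(1)}(X\wedge Y\wedge Z)\big)=2\,\dn^2B(X,Y,Z).
\]
So \eqref{3rc} says that $U(B^{(1)}T)=0$ for all $B\in\cA_p$ and all skew-symmetric $T$. This holds for $B=I,K_1,\dots,K_r$, because these operators are $\dn$-closed.

By general position $T=\sum s_{ab}\Delta_{ab}$. After skew-symmetrising this identity, we may assume that the tensors $s_{ab}$ are symmetric. Apply \eqref{laplace} to $B^{(1)}\Delta_{ab}$ and multiply by $s_{ab}$. A symmetric tensor times a skew-symmetric one is skew-symmetric, so
\[
B^{(1)}T=T_0+\sum_aK_a^{(1)}T_a
\]
with $T_0,\dots,T_r$ skew-symmetric. The map $U$ kills each term.
\end{proof}

Conditions \eqref{3rc} and \eqref{C1} extend by continuity from a dense set. Together with Proposition \ref{conn} and Lemma \ref{equiv}, the last two propositions therefore give our main result.

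\begin{theorem}\label{main}
Let $K_1,\dots,K_r$ have pairwise commuting flows and a cyclic vector field $e$. Assume that they are in general position on a dense subset of $M$. Then:
\begin{itemize}
\item[(i)] the unique torsionless connection with $\nabla e=0$ and $\dn K_a=0$ is compatible with the product defined by $\cA$ and $e$;
\item[(ii)] every section of $\cA$ has vanishing Haantjes torsion;
\item[(iii)] if $\cL_e(\circ)=0$, then $(M,\circ,e,\nabla)$ is an F-manifold with compatible connection and flat unit.
\end{itemize}
\end{theorem}

\begin{corollary}\label{frame}
Let $K_1,\dots,K_n$ have pairwise commuting flows, and let $K_1e,\dots,K_ne$ be a frame for some vector field $e$. Then the conclusions of Theorem \ref{main} hold.

In particular, let $X_1,\dots,X_n$ be a frame on an arbitrary F-manifold such that the flows of the $X_i\circ$ commute. Then $\nabla_YX_i=Y\circ[e,X_i]$ defines a compatible connection with flat unit. It is the only torsionless connection with $\nabla e=0$ and $\dn(X_i\circ)=0$ for all $i$.
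\end{corollary}
\begin{proof}
The field $e$ is cyclic and the $K_i$ span $\cA$, so Lemma \ref{gp}(i) applies. The formula for $\nabla$ is \eqref{omegae} with $D=0$.
\end{proof}

\subsection{The regular case}
Theorem \ref{main} and Lemma \ref{gp}(ii) show that a $\gl$-regular system needs only one symmetry.

\begin{corollary}\label{two}
Let $A$ be $\gl$-regular with cyclic vector field $e$. Let the flow of $g(A)$ commute with that of $A$, where $g$ is a polynomial whose coefficients are functions on $M$. Assume that, on a dense set, $g[\lambda,\mu,\nu]\neq0$ for any three eigenvalues of $A$, each taken at most as often as its multiplicity. Then $H_A=0$ and the natural connection of $A$ is compatible. If $A=X\circ$ on an F-manifold with unit $e$, we obtain an F-manifold with compatible connection and flat unit.
\end{corollary}

Suppose that a $\gl$-regular $A$ belongs to a family of $n$ independent commuting flows. Near any given point, a generic constant linear combination of these flows satisfies the hypothesis, since it only has to avoid finitely many hyperplanes. So the corollary contains the main theorems of \cite{LPG1} and \cite{AL2}.

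\begin{example}
Consider a single Jordan block of any size $n\ge3$, in the canonical coordinates of \cite{DH}. Let the flows of $X\circ$ and $Y\circ$ commute, with $X^2\ne0$ (upper indices denote components). If $Y=g(X)$, then $X^2Y^3-X^3Y^2=\frac12(X^2)^3g''(X^1)$. So the single inequality $X^2Y^3\neq X^3Y^2$ forces \eqref{3rc}.
\end{example}

No weaker condition on the matrices at a point has the same effect, at least over $\mathbb C$ or for a real spectrum.

\begin{proposition}\label{sharp}
Let $A_0$ be a $\gl$-regular matrix with characteristic polynomial $P$. Let $q\in\K[z]$ be a monic cubic divisor of $P$, and let $g_2,\dots,g_r$ be polynomials with $\tau_q(g_a)=0$. Then there are analytic operators $A,K_2,\dots,K_r$ on $\K^n$ with commuting flows such that $A(0)=A_0$, $K_a(0)=g_a(A_0)$ and $H_A(0)\ne0$.
\end{proposition}
\begin{proof}
Identify $\K^n$ with $\K[z]/(P)$ and $A_0$ with multiplication by $z$. Put $w=P/q$ and $\tau=\tau_q$, and define
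\[
A(u)Z=zZ+\tau(u)\,\tau(Z)\,w.
\]
Write $g_a=c_az+c_a'+qh_a$ with constants $c_a,c_a'$, and let $N_a$ be multiplication by $qh_a$. Then $\tau(N_aZ)=0$, so the flow of $N_a$ does not change $\tau(u)$. Also $N_aw=0$. It follows that both mixed derivatives for the flows of $A$ and $N_a$ equal $zN_au_{xx}$. The flows of the constant matrices $N_a$ commute with each other. So we can take $K_a=c_aA+c_a'I+N_a$.

By \eqref{expand}, at the origin
\[
N_A(Y,Z)=\big(\tau(zY)\tau(Z)-\tau(Y)\tau(zZ)\big)w.
\]
Since $\tau(1)=\tau(z)=0$ and $\tau(z^2)=1$, we get $H_A(1,z)=N_A(z,z^2)=w\neq0$.
\end{proof}

Let the $g_a$ run through a basis of the multiples of $q$ modulo $P$. Together with $I$ and $A$ this gives $n-1$ independent commuting flows. So the number $n$ in Corollary \ref{frame} cannot be lowered without a condition of general position.

\subsection{The converse and the hodograph method}
\begin{theorem}\label{converse}
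Let $\nabla$ be compatible with a product, all data being real analytic or holomorphic. Let $\gamma$ be an analytic curve such that $\gamma'(0)$ is invertible for $\circ$.
\begin{itemize}
\item[(i)] Every analytic vector field along $\gamma$ extends, near $\gamma(0)$, to a unique analytic vector field $X$ with $\dn(X\circ)=0$. The flows of these operators $X\circ$ commute, and the fields $X$ include a frame.
\item[(ii)] Let $\dn(X\circ)=0$, and let $Y$ be the extension of the field $x\,e(\gamma(x))$. The analytic solution of $u_t=X\circ u_x$ with $u(x,0)=\gamma(x)$ is determined, near $x=t=0$, by
\[
x\,e(u)+t\,X(u)=Y(u).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Choose coordinates in which $\gamma$ is the first axis, and let $V_a$ be the coordinate vector fields. Put $M_k=\{u^{k+1}=\dots=u^n=0\}$ and $\omega_{ab}=\dn(X\circ)(V_a,V_b)$. For every $X$, \eqref{C1b} and \eqref{3rc} give
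\begin{align}
V_1\circ\omega_{ak}+V_a\circ\omega_{k1}+V_k\circ\omega_{1a}&=0,\label{alg}\\
\nabla_1\omega_{ak}+\nabla_a\omega_{k1}+\nabla_k\omega_{1a}&=0.\label{dif}
\end{align}
Since $V_1$ is invertible, \eqref{alg} shows that it is enough to achieve $\omega_{1a}=0$ for all $a$.

Suppose that $X$ is given on $M_{k-1}$, and that $\omega_{1a}=0$ there for $a<k$. The equation $\omega_{1k}=0$ has the form
\[
V_1\circ\p_kX=V_k\circ\p_1X+(\text{terms of order zero in }X).
\]
By the Cauchy--Kowalevski theorem it has a unique analytic solution on $M_k$ with the given values on $M_{k-1}$. For $a<k$, identities \eqref{alg} and \eqref{dif} involve only derivatives tangent to $M_k$, and they give
\[
\nabla_k\omega_{1a}=\nabla_1\big(V_1^{-1}\circ V_k\circ\omega_{1a}\big).
\]
This is a linear homogeneous Cauchy--Kowalevski system with zero data, so $\omega_{1a}=0$ on $M_k$. Induction on $k$ gives existence and uniqueness. The flows commute by Lemma \ref{crit}, and the value $X(\gamma(0))$ is arbitrary.

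(ii) For fixed $x$ and $t$, the field $W=Y-xe-tX$ satisfies $\dn(W\circ)=0$. By \eqref{omegae}, at a zero of $W$ its Jacobian is $Z\mapsto Z\circ\nabla_eW$. Differentiating $Y(\gamma(x))=xe$ along $\gamma$ gives $\gamma'\circ\nabla_eW=e$ at $t=0$. So the Jacobian is invertible, and $W=0$ defines an analytic map $u(x,t)$ with $u(x,0)=\gamma(x)$. Differentiating $W=0$ gives $u_x\circ\nabla_eW=e$ and $u_t\circ\nabla_eW=X$. Hence $u_t=X\circ u_x$, and the analytic solution of this Cauchy problem is unique.
\end{proof}

In particular, an analytic family in general position has symmetries depending on $n$ functions of one variable. By Corollaries \ref{sym} and \ref{frame}, on any analytic F-manifold the germs of compatible connections correspond bijectively to the maximal families of commuting flows $X\circ$ that contain a frame. For a related use of symmetries in the hodograph method, for operator Frobenius algebras, see \cite{BKM3}.

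\section{Analyticity and the Hertling--Manin condition}
\subsection{The smooth case}
The next construction combines two known ideas: the non-solvability of weakly hyperbolic equations \cite{Eg}, and Nirenberg's passage to homogeneous equations by a small perturbation \cite{Ni}.

\begin{theorem}\label{smooth}
There is a smooth F-manifold with compatible connection and flat unit on $\R^2$ such that every smooth solution of $\dn(X\circ)=0$ near the origin is proportional to $e$ at the origin. In particular, the connection is not defined by a frame of commuting flows near the origin.
\end{theorem}
\begin{proof}
Here $(x,y)$ denote coordinates on $\R^2$. Put
\[
e=\p_x,\qquad\p_y\circ\p_y=\epsilon(y)\,\p_x,\qquad\nabla_{\p_y}\p_y=a(x,y)\,\p_x,
\]
with $\nabla$ torsionless and $\nabla e=0$. Then $D=0$, and \eqref{C1} and \eqref{3rc} hold for all $\epsilon$ and $a$. For $X=f\p_x+g\p_y$ the equation $\dn(X\circ)=0$ reads $g_y=f_x$, $f_y=\epsilon g_x-ag$. Eliminating $f$, we find
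\begin{equation}\label{weak}
\iint g\,(h_{yy}-\epsilon h_{xx}-ah_x)\,dx\,dy=0
\end{equation}
for every test function $h$ supported in the domain of $X$.

Let $y_k=2^{-k}$, $k\ge1$. Choose cut-off functions $\chi_k(y)$ and $\psi_k(y)$ with $\chi_k=1$ near $y_k$ and $\psi_k=1$ near the support of $\chi_k$. We require the supports of the $\psi_k$ to be disjoint and to tend to $0$.

Fix $k$, let $\mu$ be large, and put
\[
s=y-y_k,\qquad t=\mu s,\qquad\sigma=\tfrac12(\mu^5x+\mu^2s).
\]
Then
\[
\Lambda:=\p_y^2-\mu^{-6}\p_x^2+2\mu^{-1}s\,\p_x=\mu^2\big(\p_t^2+\mu\,\p_\sigma(\p_t+t)\big).
\]
Let $G_0=\exp(-t^2/2)$, and choose polynomial multiples $G_j$ of $G_0$ with $G_{j+1}'+tG_{j+1}=G_j''$. This is possible because $(\p_t+t)(QG_0)=Q'G_0$. Take a non-zero $\varphi\in C_c^\infty(-1,1)$, put $N=5k+9$, and define
\[
h_k=\chi_k(y)\sum_{j=0}^N(-\mu)^{-j}G_j(t)\,\varphi^{(N-j)}(\sigma).
\]
When $\Lambda$ is applied to the sum, all terms cancel except $\mu^2(-\mu)^{-N}G_N''\varphi$. The terms containing derivatives of $\chi_k$ are exponentially small. Hence, as $\mu\to\infty$,
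\[
\sup|\Lambda h_k|=O(\mu^{-5k-7}),\qquad\|h_k\|_{C^{k+1}}=O(\mu^{5k+5}),\qquad\iint(\p_xh_k)^2\sim c\mu^4,
\]
with $c>0$. Put $\eta_k=\mu^{-5k-6}$ and
\[
\epsilon_k=\mu^{-6}\psi_k,\qquad a_k=-2\mu^{-1}s\,\psi_k-\eta_k\,\p_xh_k.
\]
Choose $\mu=\mu_k$ so large that:
\begin{itemize}
\item $\epsilon_k$ and $a_k$ have $C^k$ norm at most $2^{-k}$, and $h_k$ is supported in $|x|\le2^{-k}$;
\item $\sup|\Lambda h_k|\le\eta_k/k$ and $\iint(\p_xh_k)^2\ge1$.
\end{itemize}
The functions $\epsilon=\sum\epsilon_k$ and $a=\sum a_k$ are smooth. For large $k$, equation \eqref{weak} with $h=h_k$ becomes
\[
\iint g\,(\p_xh_k)^2=-\eta_k^{-1}\iint g\,\Lambda h_k.
\]
The right-hand side tends to $0$. The supports of the $h_k$ tend to the origin, so the left-hand side stays away from $0$ unless $g(0,0)=0$.
\end{proof}

\subsection{Hierarchies that do not come from F-manifolds}
Consider a family as in Theorem \ref{main}. We say that it is \emph{of F-type} on an open set if $K_a=X_a\circ$ for some F-manifold structure on that set. Then $\cA$ is the algebra of all multiplication operators, because both have rank $n$. Since $D=0$, the unit is a cyclic vector field whose flow preserves $\cA$.

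Conversely, suppose that the flow of a cyclic vector field $e$ preserves $\cA$. It also preserves $e$, so $D=0$, and the family is of F-type by Theorem \ref{main}(iii). This is the case, in particular, if $\cA$ is spanned by constant matrices in some coordinates.

For $\gl$-regular operators the F-type property can fail only at non-generic points \cite{AL2}. In general the situation is as follows.

\begin{theorem}\label{threshold}
\textup{(i)} If $n\le4$, a smooth family as in Theorem \ref{main} is of F-type near every point of an open dense set.

\textup{(ii)} For every $n\ge5$ there is a real analytic family as in Corollary \ref{frame} that is not of F-type on any non-empty open set.
\end{theorem}
\begin{proof}
(i) We show that $\cA$ is spanned by constant matrices near generic points. Where $\cA$ has a $\gl$-regular section, this follows from Theorem \ref{main}(ii) and the main theorem of \cite{BKM2}: near an algebraically generic point, a $\gl$-regular operator with vanishing Haantjes torsion is a polynomial, with smooth coefficients, in an operator that is constant in suitable coordinates.

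Elsewhere $\cA_p$ is not generated by one element. Let $\m$ be its nilradical, viewed inside $T_pM$. Since $n\le4$, there are three possibilities:
\begin{itemize}
\item[(a)] $\cA_p=\R\oplus\m$ with $\m^2=0$;
\item[(b)] $n=4$ and $\cA_p=\R\times(\R\oplus\m)$ with $\m^2=0$;
\item[(c)] $n=4$ and $\cA_p=\R\oplus\m$ with $\dim\m^2=1$ and $\m^3=0$.
\end{itemize}
We work on an open set where the isomorphism type is constant. There is then a frame in which all sections of $\cA$ are triangular.

Let $\Pi\in\cA$ be a primitive idempotent and put $\vartheta(X)=\tr\big(\Pi\,(X\circ)\big)$. We claim that $\ker\vartheta$ is integrable. The operator $\nabla_Y\Pi$ exchanges the image and the kernel of $\Pi$, so it does not contribute to $\nabla\vartheta$. Hence \eqref{C1} gives
\[
d\vartheta(Y,X)=\tr\big(\Pi\,(Y\circ)\,D(X,\cdot)\big)-\tr\big(\Pi\,(X\circ)\,D(Y,\cdot)\big).
\]
If $\vartheta(Y)=0$, then $N=\Pi\,(Y\circ)$ is strictly triangular. In our frame, $D(X,\cdot)=\cL_e(X\circ)-[e,X]\circ$ is a triangular matrix plus a commutator $[G,X\circ]$. Since $N$ commutes with $X\circ$, we get $\tr(N\,D(X,\cdot))=0$. So $d\vartheta$ vanishes on $\ker\vartheta$, as claimed.

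In case (a) we obtain coordinates $(u,v^i)$ with $\m=\ker du$. Then $\cA$ is spanned by $I$ and the $\p_{v^i}\otimes du$.

In case (b) the two idempotents give functions $u$ and $z$, where $\ker dz$ is the three-dimensional factor. The one-dimensional factor lies in $\ker du$, and we complete $u$ to a system $(u,v^1,v^2)$ of its first integrals. Then $\cA$ is spanned by $I$, $\p_z\otimes dz$ and the $\p_{v^i}\otimes du$.

In case (c) choose coordinates $(u,v^1,v^2,w)$ with $\m=\ker du$ and $\m^2=\langle\p_w\rangle$. Take $\p_u$ as the cyclic vector field. Then $\cA$ is spanned by
\begin{equation}\label{model}
I,\qquad A_0=\p_w\otimes du,\qquad A_i=\p_{v^i}\otimes du+\sum_jg_{ij}\,\p_w\otimes dv^j,
\end{equation}
with a non-zero symmetric matrix $g$. For $\Phi=\langle A_i,A_k\rangle$ we compute
\[
\Phi(\p_{v^j},\p_{v^l})=(g_{ij}\p_wg_{kl}-g_{kl}\p_wg_{ij})\,\p_w,
\]
while $\Phi(e,\p_{v^l})$, $\Phi(\p_{v^j},e)$ and $\Phi(e,e)$ lie in $\m^2$. By \eqref{star} the displayed expression vanishes. So $g$ is proportional to a form $\hat g(u,v)$ of constant rank.

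A change of $(v^1,v^2)$ depending on $u$ makes $g=\rho\,g_0$ with $g_0$ constant. For this we use a first integral of the kernel, null coordinates, or isothermal coordinates depending smoothly on a parameter \cite{AB}, according to the signature of $\hat g$. Replacing $w$ by $\int dw/\rho$ makes $g$ constant.

(ii) Let $n=5$, with coordinates $(u,v^1,v^2,v^3,w)$, $u>1$, $v^2>0$. Take the operators \eqref{model} with $g_{ij}=\p_{v^i}\p_{v^j}F$, where
\[
F=\frac{(v^1)^2}{2v^2}+\frac{(v^2)^{1/u}}{4(1-u)}+\frac{(v^3)^2}{2}.
\]
For $i\ge1$ the flow of $A_i$ is $u_{t_i}=0$, $v^j_{t_i}=\delta^j_iu_x$, $w_{t_i}=\sum_jg_{ij}v^j_x$. Thus
\[
w_{t_it_k}=\sum_j(\p_{v^k}g_{ij})\,u_xv^j_x+g_{ik}u_{xx}
\]
is symmetric in $i$ and $k$, and the other mixed derivatives vanish. So the flows commute, and the operators send $\p_u$ to a frame. For $n>5$ we add coordinates $z^j$ and the projectors $\p_{z^j}\otimes dz^j$.

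Suppose that the flow of a cyclic vector field $e$ preserves $\cA$. It then preserves the nilradical $\cN$ of $\cA$, and hence the foliations
\[
\cN\,TM=\langle\p_{v^1},\p_{v^2},\p_{v^3},\p_w\rangle,\qquad\cN^2\,TM=\langle\p_w\rangle.
\]
Since $A_iA_j=g_{ij}A_0$, it also preserves the conformal class of $g$ on their quotient. So it induces local conformal maps between the three-dimensional metrics $g_u=\sum g_{ij}dv^idv^j$ for different values of $u$.

With $r=(v^2)^{1/(2u)}$ and $\theta=v^1/v^2$ we have
\[
g_u=dr^2+r^{2u}d\theta^2+(dv^3)^2.
\]
This is the product of a line and a surface of curvature $\kappa=-u(u-1)/r^2$. Its Cotton tensor $C$ has norm $|d\kappa|=2u(u-1)/r^3$. In dimension three the metric $|C|^{2/3}g$ depends only on the conformal class. With $\rho=\log r$, it equals
\[
(2u(u-1))^{2/3}\big(d\rho^2+\exp(2(u-1)\rho)\,d\theta^2+\exp(-2\rho)\,(dv^3)^2\big).
\]
Its scalar curvature is
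\[
s(u)=-2(u^2-3u+3)\,(2u(u-1))^{-2/3},
\]
which is not constant on any interval. The flow of $e$ preserves $s(u)$, so $e(u)=0$. Then $A_0e=0$, which is impossible for a cyclic vector field.
\end{proof}

\section{F-manifolds from Fr\"olicher--Nijenhuis bicomplexes}
We now turn to the systems of \cite{LM}, in the setting of \cite{LPG1}. Take a regular F-manifold with Euler vector field $E$, in the canonical coordinates $u^{i(\alpha)}$ of \cite{DH}, with blocks of sizes $m_\alpha$. A vector $Y$ is a collection of polynomials
\[
Y_\alpha(t)=\sum_{i=1}^{m_\alpha}Y^{i(\alpha)}t^{i-1},
\]
multiplied modulo $t^{m_\alpha}$, and $E^{i(\alpha)}=u^{i(\alpha)}$. We work where the \emph{main variables} $\lambda_\alpha=u^{1(\alpha)}$ are distinct and $u^{2(\alpha)}\ne0$ for $m_\alpha\ge2$. There $e$ is cyclic for the Nijenhuis operator $L=E\circ$.

For a function $a_0$, let $\nabla$ be the natural connection of $L-a_0I$, and put $d_La_0=da_0(L\,\cdot)$. We use three known results.
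\begin{itemize}
\item If $a_0$ is linear in the canonical coordinates, $(\nabla,\circ,e)$ is a flat F-manifold \cite{LPG1}.
\item A flat F-manifold with an Euler vector field such that $\nabla\nabla E=0$ is bi-flat where $L$ is invertible \cite[Lemmas 4.2 and 4.3]{KMS}.
\item On a flat F-manifold, let $g(Y,Z)=\theta(Y\circ Z)$ be a non-degenerate solution of
\begin{equation}\label{metric}
(\nabla_Xg)(Y,Z)=\tfrac12\,d\theta(X\circ Y,Z)+\tfrac12\,d\theta(X\circ Z,Y).
\end{equation}
Then $g$ defines a Riemannian F-manifold with Killing unit vector field \cite{ABLR}.
\end{itemize}
The three statements below were checked for $n\le4$ and conjectured in general in \cite[Section 5]{LPG1}.

\begin{theorem}\label{conj}
\textup{(i)} For $n\ge3$, the connection $\nabla$ satisfies \eqref{3rc} if and only if $d\cdot d_La_0=0$.

\textup{(ii)} If $a_0$ is linear, the flat F-manifold $(\nabla,\circ,e)$ with Euler field $E$ is bi-flat.

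\textup{(iii)} If $a_0$ is linear, \eqref{metric} has a non-degenerate solution if and only if $a_0$ depends only on the main variables.
\end{theorem}

The ``if'' part of (i) is in \cite{LPG1}, and (ii) is in \cite{LP} when $a_0$ depends only on the main variables. The existence part of (iii) is closely related to \cite{LPG3}, where metrics for Darboux--Tsarev systems are obtained from Darboux's theorem. We give a closed formula.

\subsection{Integrability and the dual structure}
\begin{proof}[Proof of \textup{(i)} and \textup{(ii)}]
We have $\dn L=da_0\wedge I$. Since $N_L=0$, identity \eqref{bracket} gives $\dn(L^2)=da_0\wedge L+d_La_0\wedge I$. Hence
\[
\dn(L^2-a_0L)=(d_La_0-a_0\,da_0)\wedge I,\qquad\dn^2(L^2-a_0L)=(d\cdot d_La_0)\wedge I.
\]
Under \eqref{3rc} the last expression vanishes, and for $n\ge3$ this forces $d\cdot d_La_0=0$. Conversely, if $d\cdot d_La_0=0$, then locally $d_La_0-a_0\,da_0=da_1$. So $L^2-a_0L-a_1I$ is a symmetry. Its second divided differences equal $1$, and Corollary \ref{two} applies.

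If $a_0$ is linear, the dilations $u\mapsto cu$ multiply $e$ and $L-a_0I$ by constants (up to adding a constant multiple of $I$). By uniqueness they preserve $\nabla$, so $\cL_E\nabla=0$. For a flat torsionless connection $\cL_E\nabla=\nabla\nabla E$, and (ii) follows.
\end{proof}

\subsection{Invariant metrics}
Fix a point. For a polynomial $f$ we also write $f$ for the vector $f(E)$. Let $J$ be the linear map sending $f(z)h(w)$ to $da_0(f(E))\,h(E)$, and put
\[
Q_f=J\Big(\frac{f(z)-f(w)}{z-w}\Big).
\]
Let $\p$ be the trivial connection of the canonical coordinates. Then $\nabla=\p+S$, where
\begin{equation}\label{S}
S(f,h)=J\Big(\frac{(f(z)-f(w))(h(z)-h(w))}{z-w}\Big)=Q_{fh}-f\circ Q_h-h\circ Q_f.
\end{equation}
Indeed, the middle expression depends only on $f(E)$ and $h(E)$, is symmetric, and vanishes for $f=1$. It also satisfies $S(f,zh)-S(zf,h)=da_0(f)h-da_0(h)f$. Since $d_\p L=0$, this is the equation $\dn(L-a_0I)=0$.

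\begin{lemma}\label{metriclemma}
Equation \eqref{metric} holds at a point if and only if there is a covector $\gamma$ such that
\begin{equation}\label{metric2}
(\p_f\theta)(Z)+2\theta(Q_f\circ Z)=\gamma(f'\circ Z)
\end{equation}
for all polynomials $f$ and all vectors $Z$.
\end{lemma}
\begin{proof}
Let $G(f,h)$ be the left-hand side of \eqref{metric2} with $Z=h(E)$, and let $X,Y,Z$ now be polynomials. We have
\[
(\nabla_Xg)(Y,Z)=(\p_X\theta)(YZ)-\theta\big(Z\circ S(X,Y)+Y\circ S(X,Z)\big).
\]
Substitute this in \eqref{metric}, express $\p\theta$ through $G$, and use \eqref{S}. All terms containing $Q$ cancel, and we are left with
\begin{equation}\label{G}
2G(X,YZ)=G(XY,Z)-G(Z,XY)+G(XZ,Y)-G(Y,XZ).
\end{equation}
Any form $G(f,h)=\gamma(f'h)$ satisfies this identity.

Conversely, assume \eqref{G}. Taking $Z=1$ gives $G(X,Y)+G(Y,X)=G(XY,1)$. With this relation, \eqref{G} becomes
\[
G(XY,Z)=G(X,YZ)+G(Y,XZ).
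\]
By induction on the degree, $G(f,h)=G(z,f'h)$. So we can take $\gamma=G(z,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}\textup{(iii)}]
Let $g$ be a non-degenerate solution. Take for $f$ in \eqref{metric2} the characteristic polynomial $P$ of $L$. Since $P(E)=0$, we get $2\theta(Q_P\circ Z)=\gamma(P'(E)\circ Z)$. In the block $\alpha$ the vector $P'(E)$ is divisible by $t^{m_\alpha-1}$, so it kills all nilpotent vectors. Nilpotent vectors form an ideal, so non-degeneracy gives $Q_P\circ Z=0$ for nilpotent $Z$.

Put $b=(P(z)-P(w))/(z-w)$. The map $J$ kills $(h(z)-h(w))\,b$, so $h(E)\circ Q_P=J(h(z)\,b)$. As $b$ is monic of degree $n-1$ in $w$, the coefficient of $E^{n-1}$ in this vector is $da_0(h(E))$. Therefore $da_0$ vanishes on nilpotent vectors. That is, $a_0$ depends only on the main variables.

Conversely, let $a_0=\sum_\alpha\varepsilon_\alpha\lambda_\alpha$. Put $U_\alpha(t)=E_\alpha(t)+t^{m_\alpha}$, so that $U_\alpha'(0)\ne0$, and define the power series
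\[
\rho_\alpha(t)=(U_\alpha')^{2\varepsilon_\alpha/m_\alpha}\Big(\frac{U_\alpha-\lambda_\alpha}{t}\Big)^{-2\varepsilon_\alpha}\prod_{\beta\ne\alpha}(U_\alpha-\lambda_\beta)^{-2\varepsilon_\beta}.
\]
In the real case we change the sign of any base that is negative at $t=0$. Set
\[
\theta(Z)=\sum_\alpha\operatorname*{Res}_{t=0}\frac{Z_\alpha(t)\,\rho_\alpha(t)}{t^{m_\alpha}}\,dt.
\]
Since $\rho_\alpha(0)\neq0$, the form $\theta(Y\circ Z)$ is non-degenerate. For a vector $Y$,
\[
\p_Y\log\rho_\alpha=\frac{2\varepsilon_\alpha}{m_\alpha}\frac{Y_\alpha'}{U_\alpha'}-2\sum_\beta\varepsilon_\beta\frac{Y_\alpha(t)-Y_\beta(0)}{U_\alpha-\lambda_\beta}.
\]
Modulo $t^{m_\alpha}$, the right-hand side does not change if we add $t^{m_\alpha}k(t)$ to $Y_\alpha$. Indeed, the first term and the term $\beta=\alpha$ change by opposite multiples of $t^{m_\alpha-1}$. So for $Y=f(E)$ we may replace $Y_\alpha$ by $f(U_\alpha)$. Since $da_0(h(E))=\sum_\beta\varepsilon_\beta h(\lambda_\beta)$, this gives
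\[
\p_f\log\rho_\alpha\equiv\frac{2\varepsilon_\alpha}{m_\alpha}f'(U_\alpha)-2(Q_f)_\alpha\pmod{t^{m_\alpha}}.
\]
Thus \eqref{metric2} holds, where $\gamma$ is obtained from $\theta$ by multiplying its $\alpha$-th summand by $2\varepsilon_\alpha/m_\alpha$.
\end{proof}

\section{Some open problems}
Table \ref{tab} summarises the relation between commuting flows and compatible connections.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Implication & True & False in general\\
\hline\hline
flows $\Rightarrow$ compatible connection & in general position & for collinear spectrum\\
\hline
compatible connection $\Rightarrow$ flows & for analytic data & for smooth data\\
\hline
flows $\Rightarrow$ F-manifold (generically) & for $n\le4$ & for $n\ge5$\\
\hline
\end{tabular}
\medskip
\caption{Summary of Sections 3 and 4.}\label{tab}
\end{table}

Three questions are not settled here.
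\begin{enumerate}
\item Proposition \ref{sharp} shows that general position is the exact condition in the $\gl$-regular case, over $\mathbb C$ or for a real spectrum. For other algebras we have only proved that it is sufficient. What is the exact condition?
\item The F-manifold of Theorem \ref{smooth} is not regular at the origin. Does the smooth converse hold on regular F-manifolds, beyond the Darboux--Tsarev class of \cite{LPG2}?
\item Theorem \ref{main} starts from a family of flows. Is there a test, in terms of a single operator that is not $\gl$-regular, for it to belong to a family in general position?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AB} L. Ahlfors, L. Bers, \emph{Riemann's mapping theorem for variable metrics}, Ann. of Math. 72 (1960), 385--404.
\bibitem{ABLR} A. Arsie, A. Buryak, P. Lorenzoni, P. Rossi, \emph{Riemannian F-manifolds, bi-flat F-manifolds, and flat pencils of metrics}, arXiv:2104.09380.
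\bibitem{AL1} A. Arsie, P. Lorenzoni, \emph{Cyclic F-manifolds, distinguished connections and integrability}, arXiv:2605.25277.
\bibitem{AL2} A. Arsie, P. Lorenzoni, \emph{Haantjes torsion and integrability: a proof of Bolsinov--Konyaev--Matveev's conjecture}, arXiv:2607.29373.
\bibitem{BKM1} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Existence of Riemannian invariants for integrable systems of hydrodynamic type}, arXiv:2602.18687.
\bibitem{BKM2} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Local description of gl-regular Haantjes operators}, arXiv:2606.04985.
\bibitem{BKM3} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Duality of operator Frobenius algebras and solution of Eisenhart--St\"ackel problem in the non-diagonal case}, arXiv:2604.03195.
\bibitem{BKM4} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, \emph{Research problems on relations of Integrable Systems, Liouville Foliations, and Nijenhuis Geometry}, arXiv:2611.39065.
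\bibitem{DH} L. David, C. Hertling, \emph{Regular F-manifolds: initial conditions and Frobenius metrics}, arXiv:1411.4553.
\bibitem{Eg} Yu. V. Egorov, \emph{On an example of a linear hyperbolic equation without solutions}, C. R. Acad. Sci. Paris S\'er. I Math. 317 (1993).
\bibitem{Fe} E. V. Ferapontov, \emph{Transformations of quasilinear systems originating from the projective theory of congruences}, arXiv:math/9904170.
\bibitem{He} C. Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.
\bibitem{HM} C. Hertling, Yu. Manin, \emph{Weak Frobenius manifolds}, Int. Math. Res. Not. 1999, no. 6, 277--286.
\bibitem{KMS} Y. Konishi, S. Minabe, Y. Shiraishi, \emph{Almost duality for Saito structure and complex reflection groups}, J. Integrable Syst. 3 (2018).
\bibitem{LM} P. Lorenzoni, F. Magri, \emph{A cohomological construction of integrable hierarchies of hydrodynamic type}, Int. Math. Res. Not. 2005, no. 34, 2087--2100.
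\bibitem{LPR} P. Lorenzoni, M. Pedroni, A. Raimondo, \emph{F-manifolds and integrable systems of hydrodynamic type}, Arch. Math. (Brno) 47 (2011), 163--180.
\bibitem{LP} P. Lorenzoni, S. Perletti, \emph{Integrable systems, Nijenhuis geometry and Lauricella bi-flat structures}, arXiv:2208.14817.
\bibitem{LPG1} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Integrable hierarchies and F-manifolds with compatible connection}, arXiv:2408.02585.
\bibitem{LPG2} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{The generalised hodograph method for non-diagonalisable integrable systems of hydrodynamic type}, arXiv:2410.20925.
\bibitem{LPG3} P. Lorenzoni, S. Perletti, K. van Gemst, \emph{Hamiltonian formalism for non-diagonalisable systems of hydrodynamic type}, arXiv:2505.06220.
\bibitem{Ni} L. Nirenberg, \emph{Lectures on linear partial differential equations}, CBMS Regional Conference Series 17, Amer. Math. Soc., 1973.
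\bibitem{Ts} S. P. Tsarev, \emph{The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method}, Izv. Akad. Nauk SSSR Ser. Mat. 54 (1990), 1048--1068.
\end{thebibliography}
\end{document}
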